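# The randomized competitive ratio of online knapsack with removal is exactly 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online knapsack with removal, items with arbitrary sizes and values arrive one at a time, and packed items may be discarded for free. The optimal randomized competitive ratio was known to lie between 1 + 1/e and 2. We prove that it is exactly 2. We also give a 2-competitive algorithm for any number of knapsacks, where the best known ratio was 3. Three further results cover deterministic algorithms for many knapsacks, the unbounded variant, and the d-dimensional variant.

## 1. Introduction

### Model

There are $k$ knapsacks of capacity 1. An item $x$ has size $w_x\in(0,1]$, value $v_x>0$ and density $v_x/w_x$. We write $w(S)$ and $v(S)$ for the total size and value of a set $S$.

When an item arrives, the algorithm rejects it or places it in one knapsack, possibly removing other items. Rejected and removed items are lost, and items cannot move between knapsacks. The gain ALG is the total value held when the input ends. The algorithm does not know when that will be.

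An algorithm is *$c$-competitive* if $c\cdot\mathbb E[\mathrm{ALG}]\ge \mathrm{OPT}$ on every input. The adversary is oblivious, and running time is unrestricted.

### Previous results

**One knapsack.** Iwama and Taketomi [1] introduced the problem. With general values, no deterministic algorithm is competitive (Iwama and Zhang [2]). Han, Kawase and Makino [3] gave a randomized 2-competitive algorithm, as did Cygan, Jeż and Sgall [4]. The best lower bound was $1+1/e\approx1.368$ [3]. Gehnen, Güven and Stocker [5, Table 1] list these two bounds as the state of the art.

A lower bound of 2 was known for algorithms that choose between only two deterministic strategies [4, 6]. That bound holds even if the better strategy is chosen in hindsight. An argument of this kind cannot handle general randomized algorithms, because the best of constantly many strategies can be $(1+\varepsilon)$-competitive (Böckenhauer, Frei and Rossmanith [6]).

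**Several knapsacks.** Cygan, Jeż and Sgall [4] achieved ratio 3 with randomization and $3+O(1/k)$ deterministically. For $k\ge2$, Balogh, Dósa, Epstein and Jeż [7] proved a randomized lower bound of $6/5$.

**Unbounded knapsack.** Here $k=1$, and any number of copies of an arriving item may be packed. The optimal deterministic ratio is
$$S_\infty=1+\tfrac12+\tfrac16+\tfrac1{42}+\cdots\approx1.691$$
by [5]. That paper leaves the randomized ratio between $6/5$ and $S_\infty$.

### New results

The main results are the first two theorems. Let $H_n=1+\frac12+\dots+\frac1n$.

**Theorem 1.** For one knapsack, no randomized algorithm is $c$-competitive for any $c<2$. Inputs with at most $2n$ items already force $c\ge 2-H_n/n$.

**Theorem 2.** For every $k$, there is a 2-competitive algorithm for $k$ knapsacks that uses one random bit.

So the optimal randomized ratio is exactly 2, both for one knapsack and for the multiple knapsack problem in which $k$ is part of the input.

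**Theorem 3.** As $k\to\infty$, deterministic algorithms for $k$ knapsacks achieve ratio $S_\infty+o(1)$.

**Theorem 4.** Unbounded knapsack with removal has a $3/2$-competitive randomized algorithm. In particular, randomization beats the deterministic optimum $S_\infty$.

**Theorem 5.** For one $d$-dimensional knapsack with removal, the optimal randomized ratio lies between $d+1$ and $d+O(\sqrt d)$.

Bounds of linear order were known for related vector packing problems [8, 9]. Theorem 5 determines the leading constant for this one.

## 2. The lower bound: proof of Theorem 1

Playing a big item against a stream of tiny ones is the standard device for this problem [2, 3]. Our input offers a fresh big item in every round. Each tiny item conflicts with all earlier big items but fits with all later ones. The optimum can therefore combine the two kinds, while the algorithm must repeatedly choose between them.

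Fix $n$. For $i=1,\dots,n$, let $s_i=3^{\,i-n-1}$ and $\delta_i=1/(n-i+1)$, and define

- a big item $B_i$ of size $1-s_i/2$ and value $1$;
- a tiny item $T_i$ of size $s_i$ and value $\delta_i$.

Let $\sigma_i$ be the input $B_1,T_1,B_2,T_2,\dots,B_i,T_i$. The sizes have three properties.

1. No two big items fit together.
2. $T_i$ does not fit with $B_j$ for any $j\le i$, since $s_i>s_j/2$.
3. The items $B_i,T_1,\dots,T_{i-1}$ fit together, since $\sum_{j<i}s_j<s_i/2$.

Take any randomized algorithm, and let $p_i$ be the probability that it packs $T_i$ on arrival. Since the algorithm is online, $p_i$ is the same on all of $\sigma_i,\dots,\sigma_n$.

At the end of $\sigma_i$ the algorithm holds at most one big item, and it holds none if it packed $T_i$. It can hold $T_j$ only if it packed $T_j$ on arrival. Hence
$$\mathbb E[\mathrm{ALG}(\sigma_i)]\le 1-p_i+\sum_{j\le i}\delta_jp_j. \tag{1}$$
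Sum this over $i$. The coefficient of $p_j$ is $-1+(n-j+1)\delta_j=0$, so
$$\sum_{i=1}^n\mathbb E[\mathrm{ALG}(\sigma_i)]\le n .$$
By property 3,
$$\sum_{i=1}^n\mathrm{OPT}(\sigma_i)\ge\sum_{i=1}^n\Big(1+\sum_{j<i}\delta_j\Big)=n+\sum_{j=1}^n(n-j)\delta_j=2n-H_n .$$
A $c$-competitive algorithm therefore satisfies $cn\ge 2n-H_n$. Letting $n\to\infty$ gives $c\ge2$. ∎

**Remarks.**

(a) The bound holds even if the algorithm knows the sequence $\sigma_n$ and is uncertain only about where it stops. Scaling the values shows that an additive constant in the definition of competitiveness does not help.

(b) Suppose the algorithm may recover up to $r$ lost items, still without being told when the input ends. This adds at most $r\delta_i$ to the right side of (1), and so at most $rH_n$ to the sum. The bound still tends to 2 whenever $r=o(n/\log n)$.

(c) For $k$ knapsacks, present $k$ copies of each $B_i$. This adds $(k-1)n$ to both sums and gives a lower bound of $1+1/k$.

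## 3. Any number of knapsacks: proof of Theorem 2

As in the single-knapsack algorithms of [3, 4], a fair coin chooses between two deterministic strategies.

The first strategy, **Top**, keeps the $k$ most valuable items seen so far, one per knapsack. The second, **Route**, sends each item to one knapsack and runs a greedy rule there. We design the routing so that
$$\mathrm{Route}+\mathrm{Top}\ge \mathrm{OPT}, \tag{2}$$
which proves the theorem.

### The rule inside a knapsack

Order the items by decreasing density, breaking ties by arrival time. A *prefix* of a set is an initial segment in this order.

Suppose a knapsack holds $G$ and is sent an item $e$.

- If $e$ and the items of $G$ that precede it have total size greater than 1, reject $e$.
- Otherwise add $e$, and remove the last item in the order repeatedly until the contents fit.

In the second case, $e$ and its predecessors survive the step.

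**Lemma 6.** If $I$ is the set of items sent to a knapsack so far, then the knapsack holds every prefix of $I$ of size at most 1.

*Proof.* We use induction. Let $e$ be the next item, and let $R$ be a prefix of $I\cup\{e\}$ with $w(R)\le1$. Then $R\setminus\{e\}$ is a prefix of $I$, so it is held when $e$ arrives. If $e\in R$, then all predecessors of $e$ lie in $R$, so $e$ is accepted.

Thus $R$ is held before any removals. An item of $R$ is last only when the contents are a subset of $R$, and by then the removals have stopped. ∎

### Prices

For a finite set $I$ of items, let $M(I)$ be the largest value in $I$, with $M(\emptyset)=0$. Let $I^{\ge\lambda}$ and $I^{>\lambda}$ be the sets of items in $I$ of density at least $\lambda$ and greater than $\lambda$, respectively. The *price* of $I$ is
$$\pi(I)=\max\big\{\lambda\ge0:\ \lambda\,\big(1-w(I^{\ge\lambda})\big)\le M(I)\big\}.$$

The set in braces contains 0, is bounded, and is closed downwards. Its maximum exists because $\lambda\mapsto w(I^{\ge\lambda})$ is left-continuous. We have $\pi(\emptyset)=0$, and adding items never lowers the price. Moreover,
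$$\lambda\le\pi(I)\ \Longrightarrow\ \lambda\big(1-w(I^{\ge\lambda})\big)\le M(I), \tag{3}$$
$$\lambda\ge\pi(I)\ \Longrightarrow\ \lambda\big(1-w(I^{>\lambda})\big)\ge M(I). \tag{4}$$
To obtain (4), note that the defining inequality fails for every $\mu>\lambda$, and let $\mu\downarrow\lambda$.

The price of a knapsack is the price of the set of all items ever sent to it, including those it has lost. **Route sends each item to a knapsack of minimum current price.**

Write $z_+=\max(z,0)$ and define
$$D_\lambda(I)=\lambda+\sum_{x\in I}(v_x-\lambda w_x)_+ .$$

**Lemma 7.** Suppose a knapsack is sent the items of $I$ and then $e$, after which it holds $G$. Let $J=I\cup\{e\}$. If $\pi(I)\le\lambda\le\pi(J)$, then
$$v(G)+M(J)\ge D_\lambda(J).$$

*Proof.* If $\lambda=0$, then (4) forces $I=\emptyset$ and the claim is immediate. So assume $\lambda>0$.

Let $Q=I^{>\lambda}$ and $g=1-w(Q)$. By (4), $g\ge M(I)/\lambda\ge0$. Hence $Q$ fits in the knapsack, and
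$$w_x<v_x/\lambda\le g\qquad\text{for every }x\in Q. \tag{5}$$
Also, for every set $R$ with $J^{>\lambda}\subseteq R\subseteq J^{\ge\lambda}$,
$$D_\lambda(J)=v(R)+\lambda\big(1-w(R)\big). \tag{6}$$

*Case 1: $w(J^{>\lambda})\le1$.* Let $R$ be the longest prefix of $J^{\ge\lambda}$ of size at most 1. Then $J^{>\lambda}\subseteq R$, and $R\subseteq G$ by Lemma 6. By (6), it suffices to show that $\lambda(1-w(R))\le M(J)$.

If $R=J^{\ge\lambda}$, this is (3). Otherwise the next item $c$ of $J^{\ge\lambda}$ has $w_c>1-w(R)$, so
$$\lambda(1-w(R))<\lambda w_c\le v_c\le M(J).$$

*Case 2: $w(J^{>\lambda})>1$.* Then $J^{>\lambda}=Q\cup\{e\}$, and (6) gives $D_\lambda(J)\le v(Q)+v_e$. Since $v_e\le M(J)$, it suffices to show that $v(G)\ge v(Q)$.

By Lemma 6, $Q$ was held when $e$ arrived. If no item of $Q$ was removed, we are done. Otherwise $e$ was accepted. Let $X$ be the set of items removed from $Q$, and let $c$ be the last of them to be removed.

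Just before $c$ was removed, it was last in the order. The contents were therefore exactly $(Q\setminus X)\cup\{c,e\}$, and they did not fit. Thus
$$(1-g)-w(X)+w_c+w_e>1 .$$
Together with (5), this gives $w(X)<w_e$. No item of $X$ is denser than $e$, so $v(X)<v_e$. Hence
$$v(G)\ge v(Q)-v(X)+v_e\ge v(Q).\qquad∎$$

### Proof of (2)

At the end of the input, let $J_b$ be the set of items sent to knapsack $b$, and let $G_b$ be its contents. Put $\lambda=\min_b\pi(J_b)$. We claim that
$$v(G_b)+M(J_b)\ge D_\lambda(J_b)\qquad\text{for every } b.$$

If $J_b=\emptyset$, then $\lambda=0$ and both sides are 0. Otherwise, knapsack $b$ had minimum price just before it was sent its last item. Prices never decrease, so that price was at most $\lambda$. Its final price is at least $\lambda$, so Lemma 7 applies.

The sets $J_b$ partition the input, so $\sum_bM(J_b)\le\mathrm{Top}$. Let $O$ be the set of items in an optimal solution, so that $w(O)\le k$. Summing the claim over $b$ gives
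$$\mathrm{Route}+\mathrm{Top}\ \ge\ k\lambda+\sum_x(v_x-\lambda w_x)_+\ \ge\ \lambda w(O)+\sum_{x\in O}(v_x-\lambda w_x)\ =\ \mathrm{OPT}.\qquad∎$$

## 4. Many knapsacks, deterministically: proof of Theorem 3

We use the size classes of Lee and Lee's Harmonic bin packing algorithm [10]. Let $h_x=1/\lfloor1/w_x\rfloor$, so that $h_x\ge w_x$. We need the known inequality
$$w(S)\le1\ \Longrightarrow\ \sum_{x\in S}h_x\le S_\infty. \tag{7}$$
It is the case $v_x=h_x$ of the bound $v(S)\le S_\infty\max_{x}v_x\lfloor1/w_x\rfloor$, proved in [5] for every multiset $S$ of size at most 1.

Fix an integer $m\ge10$, put $\varepsilon=1/m$, and let $k$ be sufficiently large in terms of $m$. Let $\mathrm{OPT}_t$ be the optimum for the first $t$ items. Call the $t$-th item *precious* if its density is at least $\mathrm{OPT}_t/(\varepsilon^2k)$, and *ordinary* otherwise. For the analysis, fix an optimal solution $O$.

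**Precious items.** Reserve $\lfloor\varepsilon k\rfloor$ knapsacks for these items and fill them in cyclic order. When an item does not fit in the current knapsack, empty the next one and continue there. Let $A_1$ be the final value in these knapsacks.

Suppose some precious item is lost, and let $t$ be the latest arrival time of such an item. At the end, all reserved knapsacks are in use and contain only items that arrived after time $t$. Any two consecutively filled ones have total size greater than 1. So together they hold size at least $\varepsilon k/3$, and $A_1\ge\mathrm{OPT}_t/(3\varepsilon)$.

The lost precious items of $O$ are worth at most $\mathrm{OPT}_t\le 3\varepsilon A_1$. Whether or not any are lost, the precious items of $O$ are therefore worth at most $(1+3\varepsilon)A_1$.

**Ordinary items.** The *class* of $x$ is $\min(\lfloor1/w_x\rfloor,m)$, and its *level* is $\lfloor\log_{1+\varepsilon}(v_x/h_x)\rfloor$. Its *type* is the pair of these numbers. Each unreserved knapsack holds items of a single type.

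A knapsack of class $j<m$ is *closed* when it holds $j$ items. A knapsack of class $m$ is closed when its load exceeds $1-\varepsilon$. Any other nonempty knapsack is *open*. An open knapsack has room for any item of its type, and a closed one has $\sum h_x\ge1-\varepsilon$.

For an arriving ordinary item, take the first available option:

1. Put it in the open knapsack of its type.
2. Put it in an empty knapsack.
3. If its level exceeds the lowest level of a knapsack, empty a knapsack of lowest level and put it there.
4. Reject it.

There is always at most one open knapsack of each type. Let $K$ be the set of ordinary items held at the end, and let $A_2=v(K)$. If no ordinary item is lost, those in $O$ are worth at most $A_2$.

Otherwise, all unreserved knapsacks are nonempty from the first loss onwards, and their lowest level never decreases. Let $\ell$ be its final value, and put $\lambda=(1+\varepsilon)^\ell$. Items of $K$ satisfy $v_x\ge\lambda h_x$, and lost ordinary items satisfy $v_x<(1+\varepsilon)\lambda h_x$. By (7), the ordinary items of $O$ are worth at most
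$$(1+\varepsilon)S_\infty\lambda k+\sum_{x\in K}(v_x-\lambda h_x). \tag{8}$$

If $\lambda<\varepsilon\,\mathrm{OPT}/k$, then (8) is at most $2\varepsilon\,\mathrm{OPT}+A_2$.

Suppose instead that $\lambda\ge\varepsilon\,\mathrm{OPT}/k$. Ordinary items have $v_x/h_x<\mathrm{OPT}/(\varepsilon^2k)$. Hence at most $m(1+\log_{1+\varepsilon}\varepsilon^{-3})\le\varepsilon k$ types occur in $K$, and at least $(1-2\varepsilon)k$ knapsacks are closed. This gives
$$A_2\ge(1-3\varepsilon)\lambda k+\sum_{x\in K}(v_x-\lambda h_x),$$
so (8) is at most $\frac{1+\varepsilon}{1-3\varepsilon}S_\infty A_2$.

In all cases,
$$(1-2\varepsilon)\,\mathrm{OPT}\le(1+3\varepsilon)A_1+\tfrac{1+\varepsilon}{1-3\varepsilon}S_\infty A_2 .$$
The ratio is thus at most $S_\infty+O(\varepsilon)$ for all sufficiently large $k$. ∎

## 5. Unbounded knapsack: proof of Theorem 4

Scale the sizes so that the capacity is 15. The algorithm Focus of [5], run in a compartment of capacity $t$, fills the compartment with copies of the best single item seen so far. Its gain is
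$$f_t=\max_x v_x\lfloor t/w_x\rfloor .$$

Our algorithm divides the knapsack at random and runs Focus separately in each compartment:

- with probability $2/3$, it uses one compartment of capacity 15;
- with probability $1/6$, it uses compartments of capacities 10 and 5;
- with probability $1/6$, it uses compartments of capacities 9 and 6.

To prove that this is $3/2$-competitive, we must show
$$4f_{15}+f_{10}+f_9+f_6+f_5\ge4\,\mathrm{OPT}. \tag{9}$$

Say that a nonnegative combination $F=\sum_t c_tf_t$ *pays for* a multiset $R$ of input items if $F\ge4v(R)$. Define
$$\phi_F(w)=w\sum_tc_t\lfloor t/w\rfloor .$$
If $x$ is a densest item of $R$, then $F\ge(v_x/w_x)\,\phi_F(w_x)$ and $v(R)\le(v_x/w_x)\,w(R)$. Therefore
$$\phi_F(w_x)\ge4w(R)\ \Longrightarrow\ F\text{ pays for }R. \tag{10}$$

### Estimates

Consider the three combinations
$$F_1=f_{10}+f_9+f_6+f_5,\qquad F_2=f_{15}+f_9+f_6+f_5,\qquad F_3=2f_{15}+f_6+f_5 .$$
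The table gives lower bounds on $\phi_F(w)$ for $w\le5$. The last row uses $w\lfloor t/w\rfloor\ge t-w$.

| $w$ | $\lfloor t/w\rfloor$ for $t=15,10,9,6,5$ | $F_1$ | $F_2$ | $F_3$ |
|---|---|---|---|---|
| $(4.5,\,5]$ | 3, 2, 1, 1, 1 | 22.5 | 27 | 36 |
| $(3.75,\,4.5]$ | 3, 2, 2, 1, 1 | 22.5 | 26 | 30 |
| $(10/3,\,3.75]$ | 4, 2, 2, 1, 1 | 20 | 26 | 33 |
| $(3,\,10/3]$ | 4, 3, 2, 1, 1 | 21 | 24 | 30 |
| $(2.5,\,3]$ | 5, 3, 3, 2, 1 | 22.5 | 27.5 | 32.5 |
| $(0,\,2.5]$ | | 20 | 25 | 31 |

Call an item *small* if its size is at most 5, and *large* otherwise. By (10), the combinations $F_1$, $F_2$, $F_3$ pay for any multiset of small items of total size at most $5$, $6$, $7.5$, respectively.

We need three more consequences of (10).

- $f_5$ pays for total size at most 1, since $\phi(w)\ge5-w\ge4$.
- $f_6+f_5$ pays for total size at most 1.5, since $\phi(w)\ge11-2w\ge6$.
- $\frac12f_{15}+f_5$ pays for total size at most 2.5. For $w\le5/3$ we have $\phi(w)\ge12.5-1.5w\ge10$. For $5/3<w\le2.5$, put $j=\lfloor15/w\rfloor\le8$. Then $\phi(w)\ge\frac{15}{j+1}\big(\frac j2+2\big)\ge10$.

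### Proof of (9)

Fix an optimal multiset. Counting multiplicity, it has at most two large items. Let $x$ be its largest item, and let $y$ be its second large item if there is one. In each case below, we split the left side of (9) into parts that pay for the whole multiset.

**Case $w_x>10$.** The term $4f_{15}$ pays for $x$. The rest has size less than 5, and $F_1$ pays for it.

**Case $9<w_x\le10$.** The part $3f_{15}+f_{10}$ pays for $x$, leaving $F_2$.

- If there is no $y$, then $F_2$ pays for the rest.
- Otherwise $w_y<6$, so $f_{15}+f_9+f_6$ pays for $y$. The rest has size less than 1, and $f_5$ pays for it.

**Case $7.5<w_x\le9$.** The part $2f_{15}+f_{10}+f_9$ pays for $x$, leaving $F_3$.

- If there is no $y$, then $F_3$ pays for the rest.
- If $6<w_y<7.5$, then $2f_{15}$ pays for $y$. The rest has size less than 1.5, and $f_6+f_5$ pays for it.
- If $5<w_y\le6$, then $\frac32f_{15}+f_6$ pays for $y$. The rest has size less than 2.5, and $\frac12f_{15}+f_5$ pays for it.

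**Case $w_x\le7.5$.** Let $\ell\in\{0,1,2\}$ be the number of large items. Each is paid for by $2f_{15}$, which leaves $F=(4-2\ell)f_{15}+F_1$. For $w\le5$,
$$\phi_F(w)\ge10(4-2\ell)+20=4(15-5\ell).$$
The small items have total size at most $15-5\ell$, so $F$ pays for them. ∎

## 6. Vector knapsack: proof of Theorem 5

Sizes are now vectors in $[0,1]^d$. A set fits if its total size is at most 1 in every coordinate.

### Lower bound

We replace each big item of Section 2 by $d$ compatible items hidden among decoys. Hiding a compatible set in this way is a familiar device for vector packing lower bounds (cf. [8, 9]).

Fix $n$ and $q$. Choose intervals $J_1,\dots,J_n$, each consisting of $q^d$ consecutive integers, and integers $z_1,\dots,z_n$ with
$$J_1<z_1<J_2<\dots<J_n<z_n .$$
Let $s(z)=(2d)^{z-z_n-1}$. The items are as follows.

- For a coordinate $j$ and an integer interval $[a,b]$, the big item $B(j,[a,b])$ has value 1. Its size is $1-s(b+1)/2$ in coordinate $j$, and $s(a)$ in every other coordinate.
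- The tiny item $T_i$ has value $\delta_i=1/(n-i+1)$, and size $s(z_i)$ in every coordinate.

Round $i$ starts with current interval $J_i$ and has $d$ stages. In stage $j$, split the current interval into $q$ equal subintervals $I$, and present $B(j,I)$ for each of them. Then pick one subinterval uniformly at random as the new current interval, and call its item *chosen*. After stage $d$, present $T_i$. Let $\sigma_i$ consist of the first $i$ rounds.

The $d$ chosen items of round $i$ fit together with $T_1,\dots,T_{i-1}$. Indeed, if $\{z\}$ is the final interval of the round, then the load in each coordinate is at most
$$1-\tfrac12 s(z+1)+(d-1)s(z)+\sum_{y<z}s(y)\le1 .$$
As in Section 2, this gives $\sum_i\mathrm{OPT}(\sigma_i)\ge(d+1)n-H_n$ for every outcome of the random choices.

Two big items conflict if they have the same $j$. They also conflict if their intervals are disjoint, as one sees in the special coordinate of the item whose interval lies to the left. So big items that fit together come from distinct stages of one round, and all but the latest of them are chosen. Finally, $T_i$ conflicts with every earlier big item.

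Call a stage *lucky* if, when it ends, the algorithm holds the item that is then chosen. The algorithm holds at most one item of that stage, so the stage is lucky with probability at most $1/q$.

At the end of $\sigma_i$, the algorithm holds no big item if it packed $T_i$. Otherwise the number of big items it holds is at most one plus the number of lucky stages. So (1) holds with an extra term $nd/q$, where probabilities now also include the random input. Summing over $i$, a $c$-competitive algorithm satisfies
$$c\,(n+n^2d/q)\ge(d+1)n-H_n .$$
Letting $q\to\infty$ and then $n\to\infty$ gives $c\ge d+1$.

### Upper bound

Call an item *light* if all its coordinates are at most $1/2$. Let $M$ be the largest value of any item, and let $U$ be the optimum over the light items. A feasible set contains at most $d$ items that are not light, so $\mathrm{OPT}\le dM+U$.

We give an algorithm, Light, with
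$$U\le C\,\big(M+\mathbb E[\mathrm{Light}]\big),\qquad C=256\sqrt d. \tag{11}$$
Given (11), run Light with probability $C/(d+2C)$, and otherwise keep the most valuable item. This is $(d+2C)$-competitive.

Light combines three standard ideas: doubling, admission by a convex potential in the spirit of [11], and independent sampling.

**The algorithm.** Light ignores items that are not light. Let $U_t$ be the optimum over the light items up to and including time $t$. For an integer $r$, *run $r$* consists of the light items that arrive while $2^{r-1}\le U_t<2^{r+1}$. Runs of the same parity are disjoint. Choose a parity at random and execute the runs of that parity, emptying the knapsack at the start of each.

In run $r$, put $V=2^{r-1}$, $\theta=V/(4d)$ and $p=1/(4\sqrt d)$. Maintain a set $A$ of *marked* items, initially empty, with total size vector $L$. Mark an arriving item $e$ if
$$v(A)<V/4\qquad\text{and}\qquad v_e\ge\theta\big(\|L+w_e\|_2^2-\|L\|_2^2\big).$$
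Sample each marked item independently with probability $p$, and pack a sampled item if it fits. The marking is deterministic, and $\theta\|L\|_2^2\le v(A)$ at all times.

**Enough value is marked.** Assume $U>0$, and let $2^r\le U<2^{r+1}$. With probability $1/2$, run $r$ is the last run executed. The light items before it have optimum less than $V$. So the run contains a feasible set $O$ with $v(O)>V>U/4$.

Suppose the run ends with $v(A)<V/4$. Then $\|L\|_2^2<d$, and every unmarked item of $O$ failed the second test. Since $L$ only grows,
$$v(O)\le v(A)+\theta\sum_{e\in O}\big(2\langle L,w_e\rangle+\|w_e\|_2^2\big)<V/4+\theta(2d+d)=V .$$
This is a contradiction, so $v(A)\ge V/4$ at the end of the run.

**Marked items usually fit.** If $M>V/(24\sqrt d)$, then (11) already holds, so assume otherwise. Fix a marked item $e$. Let $L$ and $X$ be the total sizes of the earlier marked items and the earlier sampled items, respectively. Then $\|L\|_2^2<d$. The item $e$ fits unless $X_j+w_{e,j}>1$ for some coordinate $j$.

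- If $w_{e,j}\le1/4$, this requires $X_j>3/4$. The sum of $w_{x,j}w_{y,j}$ over ordered pairs of distinct earlier sampled items is then at least $X_j^2-X_j/2>3/16$. That sum has expectation at most $p^2L_j^2$. By Markov's inequality, the probability is at most $\frac{16}3p^2L_j^2$.
- If $w_{e,j}>1/4$, it requires $X_j>1/2$. This has probability at most $2pL_j\le8pL_jw_{e,j}$.

Since $e$ is marked, $2\langle L,w_e\rangle\le M/\theta$. The probability that $e$ does not fit is therefore at most
$$\tfrac{16}3p^2d+4pM/\theta\le\tfrac13+\tfrac16=\tfrac12 .$$
The sampling of $e$ is independent of $X$, so $e$ is packed with probability at least $p/2$. Hence
$$\mathbb E[\mathrm{Light}]\ge\frac12\cdot\frac p2\cdot\frac V4\ge\frac U{256\sqrt d},$$
which proves (11). ∎

## 7. What remains open

The bound of Theorem 2 is optimal as a guarantee for all $k$, but Theorem 3 improves on it for large $k$. We do not determine the exact ratio for any fixed $k\ge2$. The randomized ratio of unbounded knapsack with removal now lies in $[6/5,\,3/2]$. We also leave open whether the lower bound $d+1$ is exact for $d\ge2$.
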